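\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\title{Sharp bounds for two-point functions of half-spaces for the critical Ising model in dimensions $d\ge5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to multiplicative constants, the two-point function of the {\it critical nearest-neighbour Ising model} on a half-space of $\Z^d$ with free boundary condition, for every $d\ge5$. The bulk critical behaviour in these dimensions is known to be of mean-field type, and Landau theory predicts the behaviour near a surface. We confirm its values $\eta_\parallel=2$, $\eta_\perp=1$, $\gamma_1=1/2$, $\gamma_{11}=-1/2$ and $\delta_1=3/2$ for the surface exponents. No small parameter is needed.

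The proof parallels, for a spin system, the scheme by which Grzywny and Ryznar \cite{GR} estimated the Green function of a half-space for the relativistic stable process. Folded random currents take the place of the Markov property. The two-point function turns out to be comparable with the classical Green function of the half-space, up to the boundary and at all distances. We also obtain near-critical estimates and bounds for slabs and boxes.
\end{abstract}

\textbf{Keywords:} Ising model, half-space, two-point function, surface critical exponents, random currents\\

\textbf{Mathematics Subject Classifications (2020):} 82B20, 82B27, 60K35

\section{Introduction}

We study the nearest-neighbour ferromagnetic Ising model on the half-space $\H=\{x\in\Z^d: x_d\ge1\}$ with free boundary condition. Its two-point function at inverse temperature $\beta$ is denoted by $G^\beta_\H(x,y)$, and $\beta_c$ is the critical value for the model on $\Z^d$.

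This is the basic model of a magnet with a surface. Near the surface the phase transition has exponents of its own, called the exponents of the {\it ordinary transition} (see \cite{B}). At $\beta_c$ the two-point function should decay like $|x-y|^{2-d-\eta_\parallel}$ when both points lie on the surface, and like $|x-y|^{2-d-\eta_\perp}$ when one of them recedes into the bulk. For $x$ on the surface, the sum of $G_\H^\beta(x,y)$ over $y\in\H$ should grow like $(\beta_c-\beta)^{-\gamma_1}$. The sum over the surface alone should have a singular part of order $(\beta_c-\beta)^{-\gamma_{11}}$. Finally, a small field $h$ at $\beta_c$ should give a surface spin a magnetization of order $h^{1/\delta_1}$. Landau theory \cite{BH}, \cite{LR} gives
\begin{equation}\label{exponents}
\eta_\parallel=2,\quad \eta_\perp=1,\quad \gamma_1=\tfrac12,\quad \gamma_{11}=-\tfrac12,\quad \delta_1=\tfrac32,
\end{equation}
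and since the 1970s these values have been expected to be exact for $d>4$.

The planar model with a boundary was solved in \cite{MW}, and a qualitative theory in general dimension was developed in \cite{FP}. For $d\ge5$ the bulk exponents of the susceptibility and the magnetization were found in \cite{A}, \cite{AG}, \cite{AF}. The sharp lower bound for the bulk two-point function is a recent theorem of Duminil-Copin and Panis \cite{DP1}; further results on high-dimensional Ising models are in \cite{EGPS}. Half-space estimates are known for high-dimensional percolation \cite{CH}, \cite{PS} and, in the presence of a small parameter, for weakly self-avoiding walk and spread-out percolation \cite{DP2}, \cite{DP3}. We know of no earlier proof of \eqref{exponents} for the nearest-neighbour Ising model.

Our main result, Theorem \ref{main}, shows that for every $d\ge5$ and all $x,y\in\H$,
$$
G^{\beta_c}_\H(x,y)\approx\min\left\{\frac{1}{(1+|x-y|)^{d-2}},\ \frac{x_d\,y_d}{(1+|x-y|)^{d}}\right\}.
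$$
This gives the first two values in \eqref{exponents}. The other three are proved, also up to constants, in Theorem \ref{tail} and Corollaries \ref{field} and \ref{chi11}. For the spontaneous surface magnetization we prove the predicted upper bound $C(\beta-\beta_c)$, but not the matching lower bound.

The proof parallels that of \cite{GR}, from which we take the passage from the half-line to the tail function and the cutting argument of Sections 5 and 6. There the lower bound is obtained by killing Brownian motion before subordinating it, which in a half-space produces the kernel of the method of images. For the upper bound one first estimates the Green function of a half-line and deduces the tail of the exit time. One then cuts the path, estimating one piece in the supremum norm and the rest by total mass, so that each end contributes its own boundary factor. In our setting the image kernel is $G(x,y)-G(x,\bar y)$, where $\bar y$ is the mirror image of $y$. The half-line appears after summation over layers, and the susceptibility plays the role of the tail function.

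The obstacle is that the strong Markov property survives only as the Simon--Lieb inequality \cite{S}, \cite{L}, which goes in one direction. We apply this inequality to a random set built from a folded current. This shows that $G_\H$ is dominated by a Schr\"odinger perturbation of the image kernel, with a potential of order $x_d^{2-d}$. On a half-line the size of this perturbation beyond height $K$ is $\sum_{k\ge K}k^{3-d}$, which is small for large $K$ precisely when $d>4$. The folding of currents is taken from \cite{ADTW}. The random set and the estimate \eqref{fold2} are taken from \cite{DP1}, the work closest to ours, where they yield lower bounds in the bulk. Here they yield upper bounds near a boundary.

Section 2 contains the correlation inequalities and the estimates of the image kernel. Section 3 treats the layer sums, and Section 4 derives from them the estimates of the susceptibility and the magnetization. The pointwise bounds in $\H$ are proved in Section 5. The last section deals with slabs and boxes.

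\section{Preliminaries}

The dimension $d\ge5$ is fixed. The letters $c,C$ stand for positive constants which depend only on $d$ and may vary between occurrences. We write $f\approx g$ if $cg\le f\le Cg$. For $x=(x',x_d)\in\Z^d$ put $|x|=\max_i|x_i|$, $\br{x}=1+|x|$ and $\bar x=(x',-x_d)$. A sum over $u\sim v$ runs over ordered pairs of neighbours. Let $\H_K=\{x: x_d\ge K\}$, so that $\H=\H_1$.

Let $\Lambda$ be a finite set with couplings $J_{uv}=J_{vu}\ge0$, $J_{uu}=0$. The Ising measure on $\{-1,1\}^\Lambda$ is proportional to $\exp(\sum_{\{u,v\}}J_{uv}\sigma_u\sigma_v)$, and $G_J(x,y)$ is the mean of $\sigma_x\sigma_y$. By the Griffiths inequalities, $G_J$ is nonnegative and nondecreasing in $J$. For $D\subset\Lambda$ we denote by $G_D$ the two-point function of the model on $D$ with the restricted couplings. It is set to $0$ if either point lies outside $D$.

On $\Z^d$ we take $J_{uv}=\beta\one_{\{u\sim v\}}$ and write $G^\beta_D$. For infinite $D$ this is the increasing limit over finite subsets. Put
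$$
G^\beta(y-x)=G^\beta_{\Z^d}(x,y),\qquad \chi(\beta)=\sum_zG^\beta(z),\qquad \chi_D(x;\beta)=\sum_yG^\beta_D(x,y).
$$
When $h\sum_u\sigma_u$ is added to the exponent, the mean of $\sigma_x$ is denoted by $M_D(x;\beta,h)$, or by $M(\beta,h)$ if $D=\Z^d$. Unless stated otherwise,
$$0\le\beta\le\beta_c,\qquad \ep=\beta_c-\beta,$$
and $\beta$ is dropped from the notation. We use the following bulk results.

\begin{thm}\label{bulk}
For $d\ge5$:
\begin{enumerate}
\item[(i)] $G^{\beta_c}(z)\approx\br{z}^{2-d}$ for $z\in\Z^d$;
\item[(ii)] $\chi(\beta)\approx\ep^{-1}$ for $0\le\beta<\beta_c$;
\item[(iii)] $M(\beta_c,h)\le Ch^{1/3}$ for $h>0$, and $M(\beta,0+)\le C(\beta-\beta_c)^{1/2}$ for $\beta>\beta_c$.
\end{enumerate}
\end{thm}

The upper bound in (i) is the infrared bound \cite{FSS}, \cite{So}, and the lower bound is from \cite{DP1}. Part (ii) is from \cite{A}, \cite{AG}. Part (iii), from \cite{AF}, is needed only in Corollary \ref{field}.

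Let $\theta$ be the reflection in a hyperplane $\{x_i=t\}$, $2t\in\Z$, or $\{x_i\pm x_j=t\}$, $t\in\Z$. Let $\theta D=D$, and let $P$ be one of the two closed half-spaces bounded by the hyperplane. {\it Reflection positivity} \cite{FILS} says that
\begin{equation}\label{RP}
\sum_{x,y}f(x)f(y)G_D(\theta x,y)\ge0
\end{equation}
for every real, finitely supported $f$ on $P$. The {\it Messager--Miracle-Sol\'e inequality} \cite{MMS}, \cite{H} says that $G_D(x,y)\ge G_D(x,\theta y)$ for $x,y\in P$. Suppose that $D$ is $\Z^d$, $\H$ or a slab $\{1\le x_d\le R\}$. Repeated use of this inequality, with hyperplanes parallel to $e_d$, gives
\begin{equation}\label{MMS}
G_D\bigl(x,(x',y_d)+ne_1\bigr)\le G_D(x,y)\le G_D\bigl(x,(x',y_d)\bigr)
\end{equation}
whenever $n\ge\sum_{i<d}|x_i-y_i|$.

We recall the random current representation \cite{A}. A current $\mathbf n$ on a finite set $\Lambda$ assigns a nonnegative integer to each unordered pair. Its weight is $w(\mathbf n)=\prod_eJ_e^{\mathbf n_e}/\mathbf n_e!$, and $\partial\mathbf n$ is its set of vertices of odd degree, called sources. Put $Z^A_J=\sum_{\partial\mathbf n=A}w(\mathbf n)$ and $xy=\{x\}\triangle\{y\}$. Then $G_J(x,y)=Z_J^{xy}/Z_J^\emptyset$. The {\it switching lemma} states that
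$$
\sum_{\substack{\partial\mathbf n_1=A\\ \partial\mathbf n_2=xy}}w(\mathbf n_1)w(\mathbf n_2)
=\sum_{\substack{\partial\mathbf n_1=A\triangle xy\\ \partial\mathbf n_2=\emptyset}}w(\mathbf n_1)w(\mathbf n_2)\one_{\{x\leftrightarrow y\}},
$$
where $x\leftrightarrow y$ means that $x$ and $y$ are joined by pairs on which $\mathbf n_1+\mathbf n_2>0$.

The first lemma is a form of the Simon--Lieb inequality. We include a proof because we need it for arbitrary pairs of couplings.

\begin{lem}\label{simon}
If $0\le J'\le J$ on a finite set $\Lambda$, then
$$
G_J(x,y)\le G_{J'}(x,y)+\sum_{u,v\in\Lambda}G_{J'}(x,u)(J-J')_{uv}\,G_J(v,y).
$$
\end{lem}

\begin{proof}
Let $w'$ and $w''$ be the weights for $J'$ and $J-J'$. By the binomial formula, $Z_J^A=\sum_{\partial(\mathbf n_1+\mathbf n_3)=A}w'(\mathbf n_1)w''(\mathbf n_3)$. Switching between $\mathbf n_1$ and $\mathbf n_2$ with $\mathbf n_3$ fixed, we get
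$$
Z_J^{xy}Z_{J'}^\emptyset-Z_J^\emptyset Z_{J'}^{xy}
=\sum_{\substack{\partial(\mathbf n_1+\mathbf n_3)=xy\\ \partial\mathbf n_2=\emptyset}}w'(\mathbf n_1)w'(\mathbf n_2)w''(\mathbf n_3)\one_{\{x\not\leftrightarrow y\}},
$$
where connections refer to $\mathbf n_1+\mathbf n_2$. The points $x,y$ are joined in $\mathbf n_1+\mathbf n_3$. Hence, if $x\not\leftrightarrow y$, some pair carrying $\mathbf n_3$ leaves the cluster of $x$. The indicator is therefore at most $\sum_{u,v}(\mathbf n_3)_{uv}\one_{\{x\leftrightarrow u\}}$.

Lowering $(\mathbf n_3)_{uv}$ by one produces the factor $(J-J')_{uv}$ and changes the sources to $xy\triangle uv$. A second switching, now with the pair $xu$, turns the term with indices $u,v$ into $(J-J')_{uv}Z_J^{vy}Z_{J'}^{xu}$. It remains to divide by $Z_J^\emptyset Z_{J'}^\emptyset$.
\end{proof}

In particular, for $x\in S\subset D\subset\Z^d$ and $\beta'\le\beta$,
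\begin{align}
G_D(x,y)&\le G_S(x,y)+\beta\sum_{u\sim v,\ v\notin S}G_S(x,u)G_D(v,y),\label{SL}\\
G^\beta_D(x,y)&\le G^{\beta'}_D(x,y)+(\beta-\beta')\sum_{u\sim v}G^{\beta'}_D(x,u)G^\beta_D(v,y).\label{twotemp}
\end{align}
Both inequalities pass to infinite sets by monotonicity.

The next lemma is the source of all our comparisons.

\begin{lem}\label{fold}
Let the finite set $\Lambda$ be the disjoint union of $\Lambda_+$, $\Lambda_0$, $\Lambda_-$. Let $\theta$ be an involution which fixes each point of $\Lambda_0$ and exchanges $\Lambda_+$ with $\Lambda_-$. Suppose that $J$ is $\theta$-invariant and vanishes between $\Lambda_+$ and $\Lambda_-$. For $x,y\in\Lambda_+$ put
$$\hG(x,y)=G_J(x,y)-G_J(x,\theta y),\qquad V(x)=G_J(x,\theta x).$$
Then $0\le\hG\le G_{\Lambda_+}$. Moreover, for $D\subset\Lambda_+$ and $x,y\in D$,
\begin{equation}\label{comparison}
(1-V(x))\,G_D(x,y)\le\hG(x,y)+\sum_{u,v\in D}\hG(x,u)J_{uv}V(v)\,G_D(v,y).
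\end{equation}
\end{lem}

\begin{proof}
Given a current $\mathbf n$, put $\mathbf m_e=\mathbf n_e+\mathbf n_{\theta e}$ for the pairs $e\subset\Lambda_+\cup\Lambda_0$ which meet $\Lambda_+$. Let $S=S(\mathbf n)$ be the set of points of $\Lambda_+$ which are not joined to $\Lambda_0$ by pairs with $\mathbf m_e>0$. No current leaves $S$ or $\theta S$, so each of these sets contains an even number of sources.

Fix $\mathbf m$ and the current inside $\Lambda_0$. Then $w(\mathbf n)$ is proportional to $\prod_e\binom{\mathbf m_e}{\mathbf n_e}$. This product counts the labellings of the edges of the multigraph $\mathbf m$ by $\pm$ with $\mathbf n_e$ plus signs over $e$. If $y\notin S$, fix a self-avoiding path in this multigraph from $y$ to its first point in $\Lambda_0$. Reversing the labels along the path is a bijection which replaces $\partial\mathbf n$ by $\partial\mathbf n\triangle\{y,\theta y\}$. If $\partial\mathbf n=\{x,\theta y\}$, then $y\notin S$ by parity. Hence
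$$
Z_J^{\{x,\theta y\}}=\sum_{\partial\mathbf n=xy}w(\mathbf n)\one_{\{y\notin S\}},\qquad
Z_J^\emptyset\,\hG(x,y)=\sum_{\partial\mathbf n=xy}w(\mathbf n)\one_{\{y\in S\}}.
$$
Let $\mathbf P$ be the probability proportional to $w$ on sourceless currents, and $\mathbf E$ its expectation. Prescribing the set $S(\mathbf n)$ puts no condition on the current inside this set. Moving the sources $xy$ out of it therefore produces the factor $G_S(x,y)$, and
\begin{equation}\label{fold1}
\hG(x,y)=\mathbf E\,G_S(x,y),\qquad \mathbf P(x\notin S)=V(x).
\end{equation}
The second identity is the case $x=y$ of the first. This proves $0\le\hG\le G_{\Lambda_+}$.

In the same way, for $x,u,v\in\Lambda_+$,
$$
Z_J^\emptyset\,\mathbf E[G_S(x,u);\,v\notin S]=\sum_{\partial\mathbf n=xu}w(\mathbf n)\one_{\{u\in S,\ v\notin S\}}.
$$
Let $u\in S$ and let $Q\subset S$ be its $\mathbf m$-cluster. By parity, $x\in Q$. Fix $Q$ and the current on all pairs meeting $Q\cup\theta Q$. What remains is a sourceless current on the symmetric set $\Lambda'=\Lambda\setminus(Q\cup\theta Q)$. If $v\in Q$, then $v\in S$. Otherwise, by \eqref{fold1} for $\Lambda'$, the conditional probability of $v\notin S$ equals $G_{\Lambda'}(v,\theta v)\le V(v)$. Thus
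\begin{equation}\label{fold2}
\mathbf E[G_S(x,u);\,v\notin S]\le\hG(x,u)V(v).
\end{equation}

Finally, we apply Lemma \ref{simon} on $D$, with $J'$ the restriction of $J$ to $D\cap S$. Since $G_{D\cap S}\le G_S$, we obtain
$$
\one_{\{x\in S\}}G_D(x,y)\le G_S(x,y)+\sum_{u,v\in D}G_S(x,u)\one_{\{v\notin S\}}J_{uv}G_D(v,y).
$$
Taking expectations and using \eqref{fold1} and \eqref{fold2}, we arrive at \eqref{comparison}.
\end{proof}

We use the lemma for the reflection $x\mapsto\bar x$ and cubes increasing to $\Z^d$. From now on, for $x,y\in\H$,
$$
\hG(x,y)=G(y-x)-G(\bar y-x),\qquad V(x)=G(2x_de_d)\le Cx_d^{2-d}.
$$
Then $0\le\hG\le G_\H$, and \eqref{comparison} holds for every finite $D\subset\H$.

Our comparison function is
$$
\Gamma(x,y)=\min\bigl\{\br{x-y}^{2-d},\ x_dy_d\br{x-y}^{-d}\bigr\},\qquad x,y\in\H.
$$
Put $r=\br{x-y}$ and $s(x,y)=|x-y|+x_d+y_d$. Since $|x_d-y_d|<r$, the two cases $x_d\wedge y_d\ge r$ and $x_d\wedge y_d<r$ show that
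\begin{equation}\label{Gforms}
\Gamma(x,y)\approx\frac{x_dy_d}{r^{d-2}s(x,y)^2}\approx r^{2-d}\Bigl(\frac{x_d}r\wedge1\Bigr)\Bigl(\frac{y_d}r\wedge1\Bigr).
\end{equation}
A layer contains at most $C(1+n)^{d-2}$ points $y$ with $|y'-x'|=n$. Hence
\begin{equation}\label{Glayer}
\sum_{y:\,y_d=b}\Gamma(x,y)\le Cx_db\sum_{n\ge0}\frac1{(n+x_d+b)^2}\le C(x_d\wedge b).
\end{equation}

To compare $\hG$ with $\Gamma$ we need bounds for differences of $G$. We prove them under the assumption that, for some $\mu\in[0,1]$,
\begin{equation}\label{Hmu}
G(z)\le C\br z^{2-d}e^{-8\mu|z|},\qquad z\in\Z^d.
\end{equation}
It holds with $\mu=0$ by Theorem \ref{bulk}, and in Section 4 we shall verify it with $\mu=c\sqrt\ep$. Transfer operators in the axial and diagonal directions were used for gradient estimates in \cite{AD}. We need differences up to order four.

\begin{lem}\label{spectral}
There is a probability measure $\nu(d\lambda,dk)$ on $[0,1]\times[-\pi,\pi]^{d-1}$, $k=(k_2,\dots,k_d)$, which is even in each $k_i$ and satisfies
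\begin{equation}\label{rep}
G(ne_1+y)=\int\lambda^ne^{ik\cdot y}\,d\nu,\qquad n\ge0,\ y_1=0.
\end{equation}
If \eqref{Hmu} holds, then for $z_d\ge0$, $n\ge0$ and $j=1,2$,
\begin{align}
|G(z+e_d)-G(z)|&\le C(1+z_d)^{1-d}e^{-2\mu z_d},\label{grad}\\
I_j(n):=\int\lambda^n\sin^{2j}(k_d/2)\,d\nu&\le C(1+n)^{2-d-2j}e^{-2\mu n}.\label{moments}
\end{align}
\end{lem}

\begin{proof}
Let $e$ be $e_1$ or $e_1+e_d$, and let $\theta$ be the reflection in $\{x\cdot e=0\}$. For finitely supported functions on $\{x\cdot e\ge0\}$ put
$$(f_1,f_2)=\sum_{x,y}f_1(x)f_2(y)G(y-\theta x).$$
By \eqref{RP} this form is positive semidefinite. The shift $T\delta_y=\delta_{y+e}$ is symmetric. It is nonnegative by \eqref{RP} for the reflection $x\mapsto\theta x-e$. Iterating $\|Tf\|^2\le\|f\|\,\|T^2f\|$ and using that $\|T^nf\|$ is bounded in $n$, we get $\|Tf\|\le\|f\|$. So $0\le T\le1$ on the associated Hilbert space.

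For $e=e_1$ the translations orthogonal to $e_1$ are unitary and commute with $T$. The spectral theorem gives \eqref{rep}, and the symmetries of $G$ allow us to take $\nu$ even in each $k_i$.

Put $\nabla_eG(z)=G(z+e)-G(z)$. Write a point $z$ with $z\cdot e\ge0$ as $z=y+te$, where $t\ge0$ is an integer and $0\le y\cdot e<e\cdot e$. With $l=\lfloor t/4\rfloor$ and $1\le m\le4$ we have
$$
\nabla_e^mG(z)=\bigl(T^l\delta_0,\ T^{t-2l}(T-1)^m\,T^l\delta_y\bigr).
$$
The operator $T^{t-2l}(T-1)^m$ has norm at most $C(1+t)^{-m}$. Each of $\|T^l\delta_0\|^2$ and $\|T^l\delta_y\|^2$ equals $G(2le)$ or $G((2l+1)e)$. Since $2l\ge z\cdot e/4-3$, assumption \eqref{Hmu} gives
\begin{equation}\label{pure}
|\nabla_e^mG(z)|\le C(1+z\cdot e)^{2-d-m}e^{-2\mu\,z\cdot e}.
\end{equation}
By lattice symmetry this contains \eqref{grad}.

Now put $p=(1-\lambda)\cos(k_d/2)$ and $q=(1+\lambda)\sin(k_d/2)$, so that $\lambda e^{ik_d}-1=e^{ik_d/2}(-p+iq)$. By \eqref{rep},
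\begin{align*}
\nabla_{e_1+e_d}^{2j}G(ne_1-je_d)&=\int\lambda^n\,\mathrm{Re}(-p+iq)^{2j}\,d\nu,\\
\nabla_{e_1}^{2j}G(ne_1)&=\int\lambda^n(1-\lambda)^{2j}\,d\nu\ \ge\int\lambda^np^{2j}\,d\nu.
\end{align*}
We have $q^2=p^2-\mathrm{Re}(-p+iq)^2$. From $6p^2q^2\le q^4/2+18p^4$ we also get $q^4\le34p^4+2\,\mathrm{Re}(-p+iq)^4$. As $|\sin(k_d/2)|\le|q|$, the bound \eqref{moments} for $n\ge2$ follows from \eqref{pure}. For $n<2$ it is trivial.
\end{proof}

\begin{lem}\label{imageupper}
If \eqref{Hmu} holds, then $\hG(x,y)\le C\,\Gamma(x,y)e^{-2\mu|x-y|}$ for $x,y\in\H$.
\end{lem}

\begin{proof}
By symmetry let $a=x_d\le b=y_d$, and put $n=|x-y|$. Since $\hG(x,y)\le G(y-x)$, it suffices to obtain the bound $Cab(1+n)^{-d}e^{-2\mu n}$.

If $b-a=n$, then $\hG(x,y)=G(y-x)-G(y-x+2ae_d)$. The bound follows from \eqref{grad}, because $b\ge1+n$. Otherwise we may assume that $y_1-x_1=n$. Then \eqref{rep} gives
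\begin{equation}\label{sinsin}
\hG(x,y)=2\int\lambda^n\sin(ak_d)\sin(bk_d)\prod_{1<i<d}\cos\bigl(k_i(y_i-x_i)\bigr)\,d\nu.
\end{equation}
This is at most $8ab\,I_1(n)$, and \eqref{moments} applies.
\end{proof}

We close the section with the lower bound supplied by the image kernel.

\begin{lem}\label{lower}
There is $L=L(d)$ such that
$$G^{\beta_c}_\H(x,y)\ge c\,x_dy_d\,n^{-d}$$
for all $x,y\in\H$ and all integers $n\ge\max\{Lx_d,\ Ly_d,\ d|x'-y'|\}$.
\end{lem}

\begin{proof}
Let $\beta=\beta_c$. By Theorem \ref{bulk}(i), for a large fixed integer $m$ and all $n\ge1$,
$$
cn^{2-d}\le G(ne_1)-G(ne_1+mne_d)=2\int\lambda^n\sin^2(mnk_d/2)\,d\nu\le2m^2n^2I_1(n).
$$
Thus $I_1(n)\ge cn^{-d}$. Let $a=x_d$ and $b=y_d$. By \eqref{MMS} and $G_\H\ge\hG$, it is enough to estimate $\hG(ae_d,ne_1+be_d)$. We insert the inequality
$$\sin(ak_d)\sin(bk_d)\ge abk_d^2-ab(a^2+b^2)k_d^4/6$$
into \eqref{sinsin}. Together with \eqref{moments} it gives
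\begin{align*}
\hG(ae_d,ne_1+be_d)&\ge ab\bigl(8I_1(n)-C(a\vee b)^2I_2(n)\bigr)\\
&\ge ab\,n^{-d}\bigl(c-CL^{-2}\bigr).
\end{align*}
We choose $L$ large.
\end{proof}

\section{Layer sums of the two-point function}

Summation over a layer turns $G_\H$ into a kernel on the half-line $\{1,2,\dots\}$:
$$
g(a,b)=\sum_{y:\,y_d=b}G_\H(ae_d,y).
$$
By translation invariance along the layers, $g(a,b)=g(b,a)$. We shall compare $g$ with the Green function $a\wedge b$ of the half-line. The first step is to move the boundary of the domain away from the mirror.

\begin{lem}\label{shifted}
Assume \eqref{Hmu}. For $K\ge K_0(d)$, finite $D\subset\H_K$ and $x,y\in D$,
\begin{equation}\label{perturb}
G_D(x,y)\le2\hG(x,y)+C\sum_{v\in D}\Gamma(x,v)e^{-2\mu|x-v|}\,v_d^{2-d}\,G_D(v,y),
\end{equation}
and
\begin{equation}\label{small}
\sum_{v\in\H_K}\Gamma(x,v)\,v_d^{3-d}\le CK^{4-d}x_d.
\end{equation}
The constants do not depend on $K$.
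\end{lem}

\begin{proof}
Choose $K_0$ so that $V\le1/2$ on $\H_{K_0}$. Then \eqref{perturb} follows from \eqref{comparison} and Lemma \ref{imageupper}, since $\Gamma(x,u)\approx\Gamma(x,v)$ for neighbours $u,v\in\H$. By \eqref{Glayer}, the sum in \eqref{small} is at most $Cx_d\sum_{k\ge K}k^{3-d}$, and $d>4$.
\end{proof}

\begin{prop}\label{transfer}
There is $K=K(d)$ with the following property. If $f:\H\to[0,\infty)$ satisfies $\sum_y\hG(x,y)f(y)\le x_d$ for all $x\in\H$, then
$$\sum_yG_{\H_K}(x,y)f(y)\le4x_d,\qquad x\in\H_K.$$
\end{prop}

\begin{proof}
For a finite $D\subset\H_K$ let $N=\max_{x\in D}x_d^{-1}\sum_yG_D(x,y)f(y)$, which is finite. Multiply \eqref{perturb}, with $\mu=0$, by $f(y)$ and sum over $y\in D$. By \eqref{small} we get $N\le2+CK^{4-d}N$. For large $K$ this gives $N\le4$. Now let $D$ increase to $\H_K$.
\end{proof}

\begin{thm}\label{halfline}
For $a,b\ge1$ and $\beta\le\beta_c$ we have $g(a,b)\le C(a\wedge b)$. At $\beta=\beta_c$,
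$$g(a,b)\approx a\wedge b.$$
\end{thm}

\begin{proof}
By Lemma \ref{imageupper} and \eqref{Glayer}, Proposition \ref{transfer} applies to $c$ times the indicator of any layer. Since $\H_K$ is a translate of $\H$, we obtain $g(a,b)\le C(a+K-1)\le Ca$. The upper bound follows by symmetry.

For the lower bound let $a\le b$ and $n=\lceil Lb\rceil$. Summing the estimate of Lemma \ref{lower} over $|y'|\le n/d$, we get $g(a,b)\ge cab/n\ge ca$.
\end{proof}

\begin{rem}\label{phi}
For a finite box $D$ and $x\in D$, put
$$\varphi(x,D)=\beta\sum_{u\sim v,\ v\notin D}G_D(x,u).$$
This is, up to the replacement of $\tanh\beta$ by $\beta$, the quantity used in \cite{DT}. Comparing $D$ with the half-space determined by each of its $2d$ faces, we get $\varphi(x,D)\le2d\beta\sup_ag(a,1)\le C$. The bound is uniform in the box, in $x$ and in $\beta\le\beta_c$.
\end{rem}

\section{Susceptibility properties}

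Here $\beta<\beta_c$, and we put $\xi=\ep^{-1/2}$. Note that $\xi\ge\beta_c^{-1/2}$. The ratio $\chi_\H(x)/\chi$ corresponds to the probability that a walk started at $x$ stays in $\H$ up to time $1/\ep$, and we show that it has the same order. Let $\chi_1=\chi_\H(e_d)=\sum_bg(1,b)$. We begin with an analogue of the decomposition of a path at its lowest point, as in \cite{HW}.

\begin{lem}\label{WH}
We have $\chi\le\chi_1+\beta\chi_1^2$.
\end{lem}

\begin{proof}
For $j\le0$, apply \eqref{SL} with $x=0$, $S=\H_j$ and $D=\H_{j-1}$, and sum over $y$. This gives
$$\chi_{\H_{j-1}}(0)\le\chi_{\H_j}(0)+\beta\,g(1-j,1)\,\chi_1.$$
We add these inequalities and use $\chi_{\H_0}(0)=\chi_1$ and $\lim_{j\to-\infty}\chi_{\H_j}(0)=\chi$.
\end{proof}

\begin{thm}\label{tail}
For $0\le\beta<\beta_c$ and $x\in\H$,
$$\chi_\H(x;\beta)\approx\frac1\ep\bigl(x_d\sqrt\ep\wedge1\bigr).$$
In particular, $\chi_1\approx(\beta_c-\beta)^{-1/2}$.
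\end{thm}

\begin{proof}
Let $W(j)=\sum_{z_d=j}G(z)$. This function is even, and it is nonincreasing in $|j|$ by the Messager--Miracle-Sol\'e inequality. With $a=x_d$,
\begin{equation}\label{imagesum}
\sum_{y\in\H}\hG(x,y)=\sum_{b\ge1}\bigl(W(b-a)-W(b+a)\bigr)=\sum_{j=1-a}^aW(j).
\end{equation}
The last sum is at most $2aW(0)$. Proposition \ref{transfer} with $f=1/(2W(0))$ therefore gives
\begin{equation}\label{chiW}
\chi_\H(x)\le Cx_dW(0).
\end{equation}
Next, by Lemma \ref{imageupper} and \eqref{Glayer}, for $j\ge1$,
$$
W(0)-W(j)\le W(0)-W(2j)=\sum_{y_d=j}\hG(je_d,y)\le Cj.
$$
Thus
\begin{equation}\label{flat}
W(j)\ge W(0)/2\quad\text{for }|j|\le cW(0).
\end{equation}
It follows that $\chi=\sum_jW(j)\ge cW(0)^2$. On the other hand, Lemma \ref{WH}, the bound $\chi_1\ge1$ and \eqref{chiW} give $\chi\le C\chi_1^2\le CW(0)^2$. By Theorem \ref{bulk}(ii) we conclude that $W(0)\approx\xi$.

The upper bound now follows from \eqref{chiW} and $\chi_\H(x)\le\chi$. The inequality $G_\H\ge\hG$, together with \eqref{imagesum} and \eqref{flat}, gives $\chi_\H(x)\ge c\xi(a\wedge\xi)$. This is the lower bound.
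\end{proof}

The theorem yields the near-critical decay in the bulk which we need below. For earlier results on the correlation length see \cite{DP1}, \cite{EGPS}.

\begin{cor}\label{decay}
Assumption \eqref{Hmu} holds with $\mu=c\sqrt\ep$ for all $0\le\beta\le\beta_c$.
\end{cor}

\begin{proof}
We may assume that $\ep>0$. Let $B_n=\{z:|z|\le n\}$. As in Remark \ref{phi}, $\varphi(0,B_n)\le2d\beta\,g(n+1,1)$. Hence
$$\sum_{n\ge0}\varphi(0,B_n)\le2d\beta\chi_1\le C\xi,$$
and there is $n\le C\xi$ with $\varphi(0,B_n)\le1/2$. By \eqref{SL},
$$G(z)\le\tfrac12\max_{|v|=n+1}G(z-v),\qquad |z|>n.$$
We iterate this $\lfloor|z|/(2n+2)\rfloor$ times. The resulting points have norm at least $|z|/2$, and we estimate $G$ at these points by Theorem \ref{bulk}(i).
\end{proof}

Our second application concerns the magnetization.

\begin{cor}\label{field}
There is $h_0=h_0(d)>0$ such that for $x\in\H$ and $0<h\le h_0$,
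$$M_\H(x;\beta_c,h)\approx h^{1/3}\bigl(x_dh^{1/3}\wedge1\bigr).$$
Moreover, $M_\H(x;\beta,0+)\le Cx_d(\beta-\beta_c)$ for $\beta_c<\beta\le2\beta_c$.
\end{cor}

\begin{proof}
Let $D\subset\H$ be finite. Add a vertex $o$, coupled to each point of $D$ with strength $h$. Then $M_D(x;\beta,h)=G_J(x,o)$. We apply Lemma \ref{simon}, with $J'$ the zero-field couplings at some $\beta'\le\beta$, $\beta'<\beta_c$. This gives, for any $\beta\ge0$,
\begin{equation}\label{Mupper}
M_D(x;\beta,h)\le\chi_\H(x;\beta')\bigl(h+2d(\beta-\beta')M(\beta,h)\bigr).
\end{equation}
For the first upper bound take $\beta=\beta_c$ and $\beta'=\beta_c-h^{2/3}$. For the second take $\beta'=2\beta_c-\beta$, let $D$ increase to $\H$, and then let $h\downarrow0$. In both cases Theorems \ref{tail} and \ref{bulk}(iii) give the claim.

For the lower bound put $\beta=\beta_c-h^{2/3}$, and consider a field $t\in[0,h]$. By \eqref{Mupper} with $\beta'=\beta$, we have $M_D(v;\beta,t)\le h\chi(\beta)\le Ch^{1/3}$ for all $v$. We apply Lemma \ref{fold} to two copies of $D$ which share the vertex $o$, with $\Lambda_0=\{o\}$. Given $\sigma_o$, the copies are independent. So in this application $V(v)=M_D(v;\beta,t)^2$, and $\hG(x,y)$ is the covariance of $\sigma_x$ and $\sigma_y$ in the field $t$. The sum of these covariances over $y$ is $\partial_tM_D(x;\beta,t)$. Summing \eqref{comparison} over $y$, we obtain
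$$
(1-Ch^{2/3})\,\chi_D(x;\beta)\le\bigl(1+Ch^{2/3}\chi(\beta)\bigr)\,\partial_tM_D(x;\beta,t).
$$
For small $h$ this means that $\partial_tM_D(x;\beta,t)\ge c\chi_D(x;\beta)$. We integrate in $t$ and let $D$ increase to $\H$. By monotonicity in $\beta$,
$$M_\H(x;\beta_c,h)\ge M_\H(x;\beta,h)\ge ch\,\chi_\H(x;\beta),$$
and Theorem \ref{tail} finishes the proof.
\end{proof}

\section{Two-point function of $\H\subset\Z^d$, $d\ge5$}

We pass from layer sums to pointwise estimates. Each term of the sum in \eqref{perturb} consists of two pieces, and one of them spans at least half the distance from $x$ to $y$. We estimate that piece in the supremum norm and the other one by its mass on the half-line.

\begin{prop}\label{upper}
For $0\le\beta\le\beta_c$ and $x,y\in\H$,
$$G_\H(x,y)\le C\,\frac{x_dy_d}{\br{x-y}^d}\,e^{-c\sqrt\ep\,|x-y|}.$$
\end{prop}

\begin{proof}
Let $\mu=c\sqrt\ep$ be as in Corollary \ref{decay}, and put
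$$F(x,y)=x_dy_d\br{x-y}^{-d}e^{-\mu|x-y|}.$$
For a finite $D\subset\H_K$, $K\ge K_0$, let $N=\max_{x,y\in D}G_D(x,y)/F(x,y)$. By Lemma \ref{imageupper}, the first term on the right of \eqref{perturb} is at most $CF(x,y)$. We split the sum into two parts.

Suppose that $|x-v|\ge|x-y|/2$. Then
$$\Gamma(x,v)e^{-2\mu|x-v|}\le2^d\,\frac{v_d}{y_d}\,F(x,y).$$
By Theorem \ref{halfline}, these $v$ contribute at most
$$
C\,\frac{F(x,y)}{y_d}\sum_{k\ge1}k^{3-d}g(y_d,k)\le CF(x,y).
$$

Suppose that $|x-v|<|x-y|/2$. Then $|v-y|>|x-y|/2$, and the triangle inequality gives
$$e^{-2\mu|x-v|}G_D(v,y)\le2^dN\,\frac{v_d}{x_d}\,F(x,y).$$
By \eqref{small}, these $v$ contribute at most $CK^{4-d}NF(x,y)$.

Altogether $N\le C+CK^{4-d}N$, with constants independent of $K$ and $D$. We fix a large $K=K(d)$ and get $N\le C$. Letting $D$ increase, we obtain $G_{\H_K}\le CF$. The translation of $\H$ onto $\H_K$ increases $F$ by a factor of at most $K^2$, which completes the proof.
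\end{proof}

The lower bound below $\beta_c$ requires one more elementary estimate.

\begin{lem}\label{convolution}
For $x,y\in\H$ we have $\sum_{v\in\H}\Gamma(x,v)\Gamma(v,y)\le C\br{x-y}^2\,\Gamma(x,y)$.
\end{lem}

\begin{proof}
We have $s(x,y)\le s(x,v)+s(v,y)$ and $v_d\le s(x,v)\wedge s(v,y)$. Hence $v_d\,s(x,y)\le2s(x,v)s(v,y)$, and \eqref{Gforms} gives
$$
\frac{\Gamma(x,v)\Gamma(v,y)}{\Gamma(x,y)}\le C\left(\frac{\br{x-y}}{\br{x-v}\br{v-y}}\right)^{d-2}.
$$
For $d>4$ the sum of $\br{x-v}^{2-d}\br{v-y}^{2-d}$ over $v\in\Z^d$ is at most $C\br{x-y}^{4-d}$.
\end{proof}

We have all the ingredients of the main theorem.

\begin{thm}\label{main}
Let $d\ge5$. For all $x,y\in\H$,
$$
G^{\beta_c}_\H(x,y)\approx\Gamma(x,y)=\min\left\{\frac1{\br{x-y}^{d-2}},\ \frac{x_dy_d}{\br{x-y}^d}\right\}.
$$
More generally, for $0\le\beta\le\beta_c$,
$$G^\beta_\H(x,y)\le C\,\Gamma(x,y)\,e^{-c\sqrt{\beta_c-\beta}\,|x-y|},$$
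and $G^\beta_\H(x,y)\ge c\,\Gamma(x,y)$ whenever $(\beta_c-\beta)\br{x-y}^2\le c$.
\end{thm}

\begin{proof}
The upper bound follows from Proposition \ref{upper}, the inequality $G_\H(x,y)\le G(y-x)$ and Corollary \ref{decay}.

Let $\beta=\beta_c$ and $r=\br{x-y}$, and let $A$ be a large constant. If $x_d\vee y_d>Ar$, then $|\bar y-x|>Ar$. By Theorem \ref{bulk}(i),
$$G_\H(x,y)\ge\hG(x,y)\ge cr^{2-d}-C(Ar)^{2-d}.$$
We fix $A=A(d)$ so that the right side is at least $cr^{2-d}/2$. If $x_d\vee y_d\le Ar$, then Lemma \ref{lower} with $n=\lceil(LA+d)r\rceil$ gives $G_\H(x,y)\ge cx_dy_dr^{-d}$. In both cases $G_\H^{\beta_c}(x,y)\ge c\,\Gamma(x,y)$.

For $\beta<\beta_c$ we use \eqref{twotemp}, the upper bound already proved and Lemma \ref{convolution}:
\begin{align*}
G^\beta_\H(x,y)&\ge G^{\beta_c}_\H(x,y)-C\ep\sum_{v\in\H}\Gamma(x,v)\Gamma(v,y)\\
&\ge(c-C\ep r^2)\,\Gamma(x,y).
\end{align*}
This gives the last assertion.
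\end{proof}

In particular,
$$G_\H^{\beta_c}(e_d,e_d+ne_1)\approx n^{-d},\qquad G_\H^{\beta_c}(e_d,ne_d)\approx n^{1-d},\qquad n\ge1,$$
which means that $\eta_\parallel=2$ and $\eta_\perp=1$. The remaining exponent in \eqref{exponents} concerns $\chi_{11}(\beta)=g^\beta(1,1)$.

\begin{cor}\label{chi11}
We have $\chi_{11}(\beta_c)<\infty$ and, for $0\le\beta<\beta_c$,
$$\chi_{11}(\beta_c)-\chi_{11}(\beta)\approx(\beta_c-\beta)^{1/2}.$$
\end{cor}

\begin{proof}
Finiteness is part of Theorem \ref{halfline}. By \eqref{twotemp} and Theorems \ref{halfline} and \ref{tail}, the difference is at most
$$\ep\sum_{u\sim v}G^\beta_\H(e_d,u)\,g^{\beta_c}(v_d,1)\le C\ep\chi_1\le C\sqrt\ep.$$
By Theorem \ref{main} there is $A=A(d)$ such that $G^\beta_\H(e_d,y)\le\frac12G^{\beta_c}_\H(e_d,y)$ for $y_d=1$ and $|y'|\ge A\xi$. Hence the difference is at least $c\sum_{|y'|\ge A\xi}\br{y'}^{-d}\ge c/\xi$.
\end{proof}

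\section{Two-point functions for slabs and boxes}

Call $D\subsetneq\Z^d$ {\it rectangular} if it is a product of $d$ integer intervals, finite or infinite. Put $\delta_D(x)=\min_{z\notin D}|x-z|$. For $x\in D$ there is a half-space $\H^x\supset D$, which is the image of $\H$ under a lattice symmetry and in which $x$ has height $\delta_D(x)$.

If $x$ and $y$ are close to different faces of $D$, no single half-space accounts for both boundary factors. We therefore separate the two ends. The following lemma is our substitute for the bound of a killed transition density by survival probabilities in \cite{GR}. Integration over the temperature replaces integration over time.

\begin{lem}\label{factor}
Let $D\subset\Z^d$, let $x,y\in D$ be distinct, and put
$$m_t(x)=\sup\bigl\{G^t_D(x,u):\ \br{x-u}\ge\br{x-y}/2\bigr\}.$$
Define $m_t(y)$ in the same way, with $x$ and $y$ interchanged. Then
$$
G^\beta_D(x,y)\le2d\int_0^\beta\bigl(m_t(x)\,\chi_D(y;t)+m_t(y)\,\chi_D(x;t)\bigr)\,dt.
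$$
\end{lem}

\begin{proof}
By monotonicity we may assume that $D$ is finite. Then \eqref{twotemp} gives
$$\partial_tG^t_D(x,y)\le\sum_{u\sim v}G^t_D(x,u)G^t_D(v,y),$$
and $G_D^0(x,y)=0$. If $u\sim v$, then $\br{x-u}+\br{v-y}\ge\br{x-y}$. So one of the two factors is bounded by the corresponding $m_t$, and we sum the other one.
\end{proof}

\begin{thm}\label{boxes}
For every rectangular $D$, all $x,y\in D$ and $0\le\beta\le\beta_c$,
$$
G^\beta_D(x,y)\le C\min\left\{\frac1{\br{x-y}^{d-2}},\ \frac{\delta_D(x)\delta_D(y)}{\br{x-y}^d}\right\}e^{-c\sqrt{\beta_c-\beta}\,|x-y|}.
$$
The constants do not depend on $D$.
\end{thm}

\begin{proof}
The first bound in the minimum is Corollary \ref{decay}. For the second we may assume that $x\ne y$. Put $r=\br{x-y}$. We compare $D$ with $\H^x$ and use Theorem \ref{main}, \eqref{Gforms} and Theorem \ref{tail}. For $t<\beta_c$ they give
$$
m_t(x)\le C\delta_D(x)\,r^{1-d}e^{-cr\sqrt{\beta_c-t}},\qquad \chi_D(x;t)\le\frac{C\delta_D(x)}{\sqrt{\beta_c-t}}.
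$$
The same holds for $y$. By Lemma \ref{factor},
\begin{align*}
G^\beta_D(x,y)&\le C\,\frac{\delta_D(x)\delta_D(y)}{r^{d-1}}\int_0^\beta\frac{e^{-cr\sqrt{\beta_c-t}}}{\sqrt{\beta_c-t}}\,dt\\
&\le C\,\frac{\delta_D(x)\delta_D(y)}{r^{d}}\,e^{-cr\sqrt{\beta_c-\beta}}.\qedhere
\end{align*}
\end{proof}

The last result is a gambler's ruin estimate. It also shows that Theorem \ref{boxes} is sharp for points on opposite faces of a slab.

\begin{thm}\label{slab}
Let $\beta=\beta_c$, $R\ge1$ and $D=\{x:1\le x_d\le R\}$. Then for $x\in D$,
$$
\sum_{u:\,u_d=R}G_D(x,u)\approx\frac{x_d}R,\qquad\text{and}\qquad G_D(e_d,Re_d)\approx R^{-d}.
$$
\end{thm}

\begin{proof}
We may assume that $x'=0$. If $x_d\le R/2$, Theorem \ref{boxes} bounds the sum by $Cx_d\sum_{u'}(|u'|+R)^{-d}\le Cx_d/R$. If $x_d>R/2$, the sum is at most $g(R+1-x_d,1)\le C$.

For the lower bound put $y=4Re_d$. By Theorem \ref{main} we have $G_\H(x,y)\ge cx_dR^{1-d}$, while $G_\H(u+e_d,y)\le CR^{2-d}$ for $u_d=R$. Inequality \eqref{SL} for $D\subset\H$ gives
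$$cx_dR^{1-d}\le CR^{2-d}\sum_{u_d=R}G_D(x,u).$$
This proves the first estimate.

The upper bound in the second estimate is contained in Theorem \ref{boxes}. That theorem also shows that, for $x=e_d$ and $A\ge1$, the points with $|u'|>AR$ contribute at most $C/(AR)$ to the sum. For a large fixed $A$, the remaining points therefore contribute at least $c/R$. There are at most $CR^{d-1}$ of them, and by \eqref{MMS} the largest term is $G_D(e_d,Re_d)$. Hence $G_D(e_d,Re_d)\ge cR^{-d}$.
\end{proof}

\end{document}
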